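\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\mK}{\mathcal K}
\newcommand{\bw}{\boldsymbol\omega}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\curl}{curl}

\title[Helical weak solutions with $L^p$ vorticity]{A short proof of global existence for the helical Euler equations with $L^p$ vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Bronzi, Lopes Filho and Nussenzveig Lopes: the 3D Euler equations in full space have a global weak solution for helical data without swirl whose vorticity has compact cross-section and lies in $L^p$, $p>4/3$. The proof rests on one elementary lemma about the velocity induced by a helix and on an ordinary differential equation with smooth kernel. The extension by Jiu, Li and Niu to vorticity in $L^1\cap L^p$, $p>1$, follows in a few lines.
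\end{abstract}

\maketitle

\section{Introduction}

The velocity $u=u(t,x)$ and the pressure $P=P(t,x)$ of an ideal fluid filling $\R^3$ obey the incompressible Euler equations
\begin{equation}\label{E}
\partial_tu+(u\cdot\nabla)u+\nabla P=0,\qquad \di u=0,\qquad u(0,\cdot)=u^0 .
\end{equation}
A flow is helical if it is invariant under a group of screw motions, and it has no swirl if its velocity is orthogonal to the orbits of that group. The vorticity of such a flow is determined by its third component $\w$, which is transported:
\begin{equation}\label{vort}
\partial_t\w+u\cdot\nabla\w=0,\qquad \w(0,\cdot)=\w^0 .
\end{equation}

In pipes of bounded cross-section, global well-posedness is due to A.~Dutrifoy \cite{Du} for smooth data and to B.~Ettinger and E.~Titi \cite{ET} for bounded vorticity. In full space, A.~Bronzi, M.~Lopes Filho and H.~Nussenzveig Lopes \cite{BLN} obtained a global weak solution for compactly supported $\w^0\in L^p$, $p>4/3$. They estimate a periodic Green's function given by a Bessel series, build smooth solutions from the local theory and the Beale--Kato--Majda criterion, and pass to the limit in a symmetrized form of \eqref{vort}. A second construction handles vorticity with nonzero integral.

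Q.~Jiu, J.~Li and D.~Niu \cite{JLN} extended existence for \eqref{E} to $\w^0\in L^1\cap L^p$, $p>1$, using the same Green's function and $W^{1,p}$ estimates for the velocity; see the account in \cite{DLN}, where the exterior of a cylinder is treated. D.~Guo and L.~Zhao \cite{GZ} proved existence in $L^1\cap L^\infty$, and uniqueness in a weighted class, by a planar reduction and log-Lipschitz estimates.

Our purpose is to prove both existence theorems of \cite{BLN} with much less machinery. The argument has two steps.

First, we write the velocity as a superposition of the fields of single helices, each corrected by a constant. The triangle inequality shows that the resulting kernel is no more singular than the planar Biot--Savart kernel. The Riemann--Lebesgue lemma shows that it tends to zero as the radius of the helix grows. Weak convergence of vorticities therefore implies strong local convergence of velocities, whatever the total vorticity, and even if some of it escapes to infinity.

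Second, we mollify the kernel and leave the data alone. The regularized problem is an ordinary differential equation with linear growth. It conserves all $L^p$ norms of $\w$, and a regularized energy when that is finite. A single passage to the limit then gives the solution. No special functions, singular integral estimates or smooth solutions of \eqref{E} are needed.

Several ingredients are borrowed. The constant that removes the swirl appears in \cite{JLN}. The closest work is \cite{GZ}, where the Biot--Savart law of $\R^3$ is reduced to a planar kernel and a bound of the type of Lemma~\ref{kernel}(i) is proved by splitting into regions. Mollifying the kernel is the vortex blob method \cite{CB,MB}; see \cite{Go} for its continuum form in the plane. Solving for the trajectories is the usual device for mean-field equations \cite{Do}, and the compactness scheme is that of planar flow \cite{DM,MB}. The simplification comes from Lemma~\ref{kernel}, in particular from the decay of the corrected kernel, and from the compatibility of the blob regularization with helical symmetry. The proofs do not rely on any result of these papers.

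Section~\ref{prelim} contains notation and two identities. Section~\ref{form} treats the Biot--Savart law, the notion of weak solution and the approximate solutions. Section~\ref{general} proves existence for arbitrary total vorticity, which is \cite[Theorem~5.1]{BLN}. Section~\ref{balanced} adds the conclusions that hold when the total vorticity is zero, which gives \cite[Theorem~4.1]{BLN}.

\section{Preliminaries}\label{prelim}

Fix $\kappa>0$ and let $\Omega=\R^2\times(\R/2\pi\kappa\mathbb Z)$. Functions on $\Omega$ are regarded as periodic functions on $\R^3$. We write $\tilde x=(x_1,x_2)$, identify $\R^2$ with the plane $x_3=0$, and let $B_R\subset\R^2$ be the closed disc of radius $R$ about the origin. Set
\[
\mathcal Rx=(x_2,-x_1,0),\quad R_\theta=e^{\theta\mathcal R},\quad S_\theta x=R_\theta x+\kappa\theta e_3,\quad \xi(x)=\mathcal Rx+\kappa e_3 .
\]
The screw motions $S_\theta$ form the flow of $\xi$, and $\xi(S_\theta x)=R_\theta\xi(x)$.

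\begin{definition}
A function $f$ is \emph{helical} if $f\circ S_\theta=f$ for all $\theta$. A vector field $u$ is \emph{helical} if $u\circ S_\theta=R_\theta u$ for all $\theta$, and it has \emph{no swirl} if $u\cdot\xi=0$.
\end{definition}

Taking $\theta=2\pi$ shows that helical functions and fields are periodic. The map $(y,\theta)\mapsto S_\theta y$ is a diffeomorphism from $\R^2\times\R$ to $\R^3$ with Jacobian $\kappa$. In these coordinates $\xi\cdot\nabla=\partial_\theta$, so $f\in L^1_{loc}$ is helical exactly when $\xi\cdot\nabla f=0$. Such an $f$ is identified with a function on $\R^2$, and $\int_\Omega f=2\pi\kappa\int_{\R^2}f$. Lebesgue norms and convergence of helical functions and fields can thus be read on $\R^2$.

To a helical function $\w$ we associate the helical, divergence-free field
\[
\bw=\w\,\xi/\kappa .
\]

\begin{lemma}\label{cartan}
Every helical field $F\in L^1_{loc}$ satisfies, in the sense of distributions,
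\[
\nabla(\xi\cdot F)=\xi\times\curl F,\qquad \curl(\xi\times F)=\xi\di F .
\]
\end{lemma}

\begin{proof}
Differentiating the symmetry at $\theta=0$ gives $(\xi\cdot\nabla)F=\mathcal RF$. Since $D\xi=\mathcal R$ is antisymmetric, the product rule gives
\begin{align*}
\nabla(\xi\cdot F)&=\xi\times\curl F+(\xi\cdot\nabla)F-\mathcal RF,\\
\curl(\xi\times F)&=\xi\di F-(\xi\cdot\nabla)F+\mathcal RF.\qedhere
\end{align*}
\end{proof}

By the first identity, the curl of a helical field without swirl has the form $\w\xi/\kappa$. Since a curl is divergence free, $\w$ is helical. Accordingly, all scalar vorticities below are helical, as is understood throughout \cite{BLN}.

\section{Vorticity formulation}\label{form}

\subsection{Biot--Savart law}

Let $k(x)=-x/(4\pi|x|^3)$ be the Biot--Savart kernel of $\R^3$. For $0<\e\le1$ let $J_\e$ be convolution with a smooth radial probability density supported in $|x|\le\e/2$. Put $k_\e=J_\e^2k$ and $k_0=k$. By Newton's theorem, $k_\e(x)$ equals $k(x)$ times the mass that the kernel of $J_\e^2$ gives to the ball of radius $|x|$. Hence
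\begin{equation}\label{newton}
|k_\e|\le|k|,\qquad k_\e(x)=k(x)\quad\text{for }|x|\ge\e .
\end{equation}
For $0\le\e\le1$, define the corrected field of the helix through $y\in\R^3$ by
\[
H_\e(x,y)=\frac{e_3}{2\pi\kappa}+\int_\R k_\e(x-S_\theta y)\times\xi(S_\theta y)\,d\theta .
\]
Since $k_\e$ commutes with rotations, a shift of $\theta$ shows that $H_\e$ is helical in $x$.

For $\e>0$, the field $k_\e$ is smooth and curl free, and it and each of its derivatives are $O((1+x_3^2)^{-1})$. The third component of $x-S_\theta y$ is $x_3-y_3-\kappa\theta$. So $H_\e$ is smooth, divergence free in $x$, and
\begin{equation}\label{smooth}
|D^j_{x,y}H_\e(x,y)|\le C_{j,\e}(1+|y|)\qquad(x,y\in\R^3,\ j\ge0,\ \e>0).
\end{equation}
The next lemma supplies the estimates that are uniform in $\e$.

\begin{lemma}\label{kernel}
Let $x\in B_R$, $y\in\R^2\setminus\{x\}$ and $0\le\e\le1$. With constants depending only on $R$ and $\kappa$:
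\begin{itemize}
\item[(i)] $\displaystyle |H_\e(x,y)|+\int_\R\frac{|\xi(y)|\,d\theta}{|x-S_\theta y|^2}\le C\Big(1+\frac1{|x-y|}\Big)$;
\item[(ii)] $H_\e(x,y)=H_0(x,y)$ if $|x-y|\ge C\e$;
\item[(iii)] $H_0(0,y)\cdot e_3=0$ for $y\ne0$, and $H_0(x,y)\to0$ as $|y|\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d=|x-S_\theta y|=|S_{-\theta}x-y|$. The third component shows that $\kappa|\theta|\le d$. The curve $\theta\mapsto S_{-\theta}x$ has speed $|\xi(x)|$, so $|x-y|\le|\xi(x)||\theta|+d$. Therefore
\[
|x-y|+|\theta|\le C\,|x-S_\theta y| .
\]
With \eqref{newton} this gives (ii). It also gives (i), because
\[
\int_\R\frac{d\theta}{(|x-y|+|\theta|)^2}=\frac2{|x-y|},\qquad|\xi(y)|\le|\xi(x)|+|x-y| .
\]

For (iii), put $r=|y|$ and $z=S_\theta y$. Then $|z|^2=r^2+\kappa^2\theta^2$ and
\[
k(-z)\times\xi(z)=\frac{z\times\xi(z)}{4\pi|z|^3}=\frac{\kappa(\theta I+\mathcal R)R_\theta y-r^2e_3}{4\pi|z|^3}.
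\]
Substitute $\theta=rs/\kappa$. Since $\int_\R(1+s^2)^{-3/2}ds=2$, the vertical part integrates to $-e_3/(2\pi\kappa)$, and we are left with
\[
H_0(0,y)=\frac1{4\pi\kappa}\int_\R\frac{(sI+\kappa r^{-1}\mathcal R)\,R_{rs/\kappa}\,(y/r)}{(1+s^2)^{3/2}}\,ds .
\]
This vector is horizontal. As $R_\theta y=y\cos\theta+\mathcal Ry\sin\theta$, it tends to zero as $r\to\infty$ by the Riemann--Lebesgue lemma. Finally, for $r\ge2R$ the mean value theorem gives
\[
|H_0(x,y)-H_0(0,y)|\le C\int_\R\frac{|\xi(y)|\,d\theta}{(r^2+\kappa^2\theta^2)^{3/2}}\le C\,\frac{1+r}{r^2}.\qedhere
\]
\end{proof}

For helical $\w\in L^1\cap L^p(\Omega)$, $p>1$, define
\begin{equation}\label{BS}
\begin{split}
U_\e[\w](x)&=\int_{\R^2}H_\e(x,y)\w(y)\,dy\\
&=\int_{\R^3}k_\e(x-z)\times\bw(z)\,dz+\frac{e_3}{2\pi\kappa}\int_{\R^2}\w ,
\end{split}
\end{equation}
and write $U=U_0$. The two expressions agree by the substitution $z=S_\theta y$. Part (i) below shows that they converge absolutely almost everywhere. The fields $U_\e[\w]$ are helical, and $U_\e[\w]=J_\e^2U[\w]$ by Fubini's theorem.

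\begin{prop}\label{law}
Let $1<p\le2\le q<\infty$ with $1/p-1/q<1/2$, and let $\w\in L^1\cap L^p(\Omega)$ be helical.
\begin{itemize}
\item[(i)] The norms in $L^q(B_R)$ of $U_\e[\w]$ and of $|k|*|\bw|$ are at most $C\|\w\|_{L^1\cap L^p}$, with $C$ independent of $\e$ and $\w$.
\item[(ii)] Let $\w_n$ be helical and bounded in $L^1\cap L^p$, with $\w_n\rightharpoonup\w$ in $L^p$, and let $0\le\e_n\to0$. Then $U_{\e_n}[\w_n]\to U[\w]$ strongly in $L^q_{loc}$.
\item[(iii)] The field $u=U[\w]$ satisfies $\di u=0$, $\curl u=\bw$ and $u\cdot\xi=0$.
\end{itemize}
\end{prop}

\begin{proof}
Define $\sigma\in[1,2)$ by $1/\sigma=1-1/p+1/q$. The function $|x|^{-1}\mathbf 1_{|x|<\delta}$ has norm $C\delta^\gamma$ in $L^\sigma(\R^2)$, where $\gamma=2/\sigma-1>0$. Young's inequality in $\R^2$ and Lemma~\ref{kernel}(i),(ii) therefore give (i), and also
\begin{equation}\label{close}
\|U_\e[\w]-U[\w]\|_{L^q(B_R)}\le C\e^\gamma\|\w\|_{L^p}.
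\end{equation}

For (ii), fix $\delta\in(0,1]$. The kernel $H_\delta$ is continuous. By Lemma~\ref{kernel} it is bounded on $B_R\times\R^2$, and $H_\delta(x,\cdot)$ vanishes at infinity. Thus $H_\delta(x,\cdot)$ is a uniform limit of functions in $C_c(\R^2)$. As $\w_n$ is bounded in $L^1$, it follows that $U_\delta[\w_n]\to U_\delta[\w]$ pointwise and boundedly on $B_R$, hence in $L^q(B_R)$. By \eqref{close},
\[
\limsup_{n\to\infty}\|U_{\e_n}[\w_n]-U[\w]\|_{L^q(B_R)}\le C\delta^\gamma ,
\]
and we let $\delta\to0$.

For (iii) we may assume, by (i) and density, that $\w|_{\R^2}\in C_c^\infty(\R^2)$. Take $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, and set
\[
f_L=\chi(x_3/L)\,\bw,\qquad u_L=\curl\Big(\frac1{4\pi|x|}*f_L\Big)=\int_{\R^3}k(\cdot-z)\times f_L(z)\,dz .
\]
Then $\di u_L=0$ and $\curl u_L=f_L+k*\di f_L$. The function $\di f_L=L^{-1}\chi'(x_3/L)\w$ is bounded in $L^1(\R^3)$ and vanishes for $|x_3|<L$. So, locally uniformly as $L\to\infty$, $\curl u_L$ tends to $\bw$, while $u_L$ tends to $u$ minus a constant. Hence $u$ is continuous, $\di u=0$ and $\curl u=\bw$. By Lemma~\ref{cartan}, $\nabla(\xi\cdot u)=\xi\times\bw=0$. Thus $\xi\cdot u$ equals its value $\kappa u_3(0)$ at the origin, which is zero by Lemma~\ref{kernel}(iii).
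\end{proof}

To write \eqref{BS} on $\Omega$, let $\mK(x)=\sum_{j\in\mathbb Z}k(x+2\pi\kappa je_3)$. This is the gradient of the periodic Green's function of $-\Delta$, written by the method of images. It is odd, and comparison of the sum with an integral gives
\begin{equation}\label{far}
|\mK(x)|\le C|\tilde x|^{-1},\qquad|\nabla\mK(x)|\le C|\tilde x|^{-2}\qquad(|\tilde x|\ge1).
\end{equation}
Cutting $\R^3$ into periods, we get
\begin{equation}\label{BSper}
U[\w](x)=\int_\Omega\mK(x-y)\times\bw(y)\,dy+\frac{e_3}{2\pi\kappa}\int_{\R^2}\w .
\end{equation}

\subsection{Weak solution}

\begin{definition}\label{weak}
Let $p>4/3$. A helical function $\w\in L^\infty(0,\infty;L^1\cap L^p(\Omega))$ is a \emph{weak solution of \eqref{vort}} if, with $u=U[\w]$,
\begin{equation}\label{weakvort}
\int_0^\infty\!\!\int_\Omega\w\,(\psi_t+u\cdot\nabla\psi)\,dx\,dt+\int_\Omega\w^0\,\psi(0,\cdot)\,dx=0
\end{equation}
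for all $\psi\in C_c^\infty([0,\infty)\times\Omega)$. A divergence-free field $u\in L^2_{loc}([0,\infty)\times\Omega)$ is a \emph{weak solution of \eqref{E}} if
\begin{equation}\label{weakvel}
\int_0^\infty\!\!\int_\Omega(u\cdot\Phi_t+u\otimes u:\nabla\Phi)\,dx\,dt+\int_\Omega u^0\cdot\Phi(0,\cdot)\,dx=0
\end{equation}
for all divergence-free $\Phi\in C_c^\infty([0,\infty)\times\Omega;\R^3)$.
\end{definition}

For $4/3<p\le2$, Proposition~\ref{law} applies with $q=p'$, the conjugate exponent. In particular $\w u$ is locally integrable.

\begin{remark}\label{compare}
The field $U[\w]$ is the velocity used in \cite{BLN}. To see this, suppose first that $\w$ has compact support. By \eqref{far}, $U[\w]$ is bounded for large $|\tilde x|$. It is the only field on $\Omega$ with this property that satisfies Proposition~\ref{law}(iii). Indeed, the difference of two such fields is harmonic and bounded, hence a constant $c$, and $c\cdot\xi\equiv0$ forces $c=0$.

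For general $\w$, \cite[Definition~5.1]{BLN} takes $\phi(x)=\varphi(|\tilde x|)$, with $\varphi\in C_c^\infty(0,\infty)$ and $\int_\Omega(\w-\phi)=0$, and defines the velocity as\footnote{We fix the numerical constants in $\mK$ and $\varphi$ by the properties required of them in \cite{BLN}: $\mK$ is the gradient of the Green's function, and $\w-\phi$ has zero integral. For the Bessel series with this normalization, see \cite[Section~2.3]{GZ}.}
\[
\varXi[\w](x)=\int_\Omega\mK(x-y)\times\frac{\xi(y)}\kappa(\w-\phi)(y)\,dy+\bar u(x),
\]
where
\[
\bar u(x)=\Big(\frac{-x_2}{|\tilde x|^2},\frac{x_1}{|\tilde x|^2},\frac1\kappa\Big)\int_0^{|\tilde x|}\varphi(r)\,r\,dr .
\]
The field $\bar u$ is bounded and divergence free, has no swirl, and has curl $\phi\xi/\kappa$. So $\bar u=U[\phi]$, and \eqref{BSper} gives $\varXi[\w]=U[\w-\phi]+U[\phi]=U[\w]$. A weak solution of \eqref{vort} is therefore a weak solution in the sense of \cite[Definition~5.2]{BLN} on every interval $(0,T)$.
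\end{remark}

\subsection{Approximate solutions}

\begin{prop}\label{approx}
Let $\w^0\in L^p(\Omega)$, $p>1$, be helical with compact support, and let $0<\e\le1$. There is a helical function $\w_\e$, whose support in $[0,T]\times\Omega$ is compact for each $T$, with the following properties. For every $t\ge0$, $\w_\e(t)$ has the same integral and the same Lebesgue norms as $\w^0$. Moreover, with $u_\e=U_\e[\w_\e]$,
\begin{equation}\label{transport}
\int_\Omega(\w_\e(t)-\w^0)\,\phi\,dx=\int_0^t\!\!\int_\Omega\w_\e u_\e\cdot\nabla\phi\,dx\,ds\qquad\text{for all }\phi\in C_c^\infty(\Omega).
\end{equation}
\end{prop}

\begin{proof}
Let $D$ be a closed disc containing the support of $\w^0|_{\R^2}$. In the Banach space $C(D;\R^3)$ consider the equation
\[
\partial_tY(t,a)=\int_DH_\e\big(Y(t,a),Y(t,b)\big)\,\w^0(b)\,db,\qquad Y(0,a)=a .
\]
By \eqref{smooth}, the right side is Lipschitz on bounded sets and has norm at most $C(1+\|Y\|_\infty)$. The Picard--Lindel\"of theorem gives a global solution. Set
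\[
u_\e(t,x)=\int_DH_\e\big(x,Y(t,b)\big)\,\w^0(b)\,db .
\]
This field is continuous, helical and divergence free, and it is bounded on $[0,T]\times\R^3$ together with each $x$-derivative. Its flow $X_t$ therefore preserves volume and commutes with every $S_\theta$. In particular, $X_t$ induces a volume-preserving diffeomorphism of $\Omega$. Also $X_t(b)=Y(t,b)$ for $b\in D$, by uniqueness of trajectories.

Put $\w_\e(t)=\w^0\circ X_t^{-1}$. This function is helical and has the stated support, integral and norms. Differentiating $\int_\Omega\w^0\,(\phi\circ X_t)\,dx$ in time gives \eqref{transport}. Finally, in the second line of \eqref{BS} substitute $z=X_t(S_\theta b)=S_\theta Y(t,b)$. Then $dz=\kappa\,db\,d\theta$ and $\w_\e(t,z)=\w^0(b)$, so $U_\e[\w_\e(t)]=u_\e(t)$.
\end{proof}

\section{First existence theorem: general case}\label{general}

\begin{theorem}\label{main}
Let $\w^0\in L^p(\Omega)$, $4/3<p\le\infty$, be helical with compact support. Then \eqref{vort} has a weak solution $\w$ such that
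\begin{equation}\label{norms}
\|\w(t)\|_{L^m(\Omega)}\le\|\w^0\|_{L^m(\Omega)}\qquad(t\ge0,\ 1\le m\le\infty).
\end{equation}
The velocity $u=U[\w]\in C([0,\infty);L^2_{loc})$ is helical, has no swirl, has curl $\bw$, and is a weak solution of \eqref{E} with $u^0=U[\w^0]$.
\end{theorem}

\begin{proof}
We may assume $p\le2$, since \eqref{norms} recovers any larger exponent. Let $q=p'$, and let $\w_\e$, $u_\e$ be given by Proposition~\ref{approx}.

\emph{The vorticity equation.} Uniformly in $\e$ and $t$, $\w_\e(t)$ is bounded in $L^1\cap L^p$, so $u_\e(t)$ is bounded in $L^q_{loc}$ by Proposition~\ref{law}(i). By \eqref{transport}, for each $\phi\in C_c^\infty(\Omega)$ the functions $t\mapsto\int_\Omega\w_\e(t)\phi$ are uniformly Lipschitz. Apply the Arzel\`a--Ascoli theorem and a diagonal argument to a countable family of $\phi$ that is dense in $L^q$. We obtain $\e_n\to0$ and a weakly continuous $\w:[0,\infty)\to L^p(\Omega)$ such that
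\[
\w_{\e_n}(t)\rightharpoonup\w(t)\quad\text{in }L^p(\Omega),\text{ for every }t\ge0 .
\]
The limit is helical, and it satisfies \eqref{norms} by lower semicontinuity. By Proposition~\ref{law}(ii), $u=U[\w]$ belongs to $C([0,\infty);L^q_{loc})$, and
\begin{equation}\label{strong}
u_{\e_n}(t)\to u(t)\quad\text{strongly in }L^q_{loc},\text{ for every }t\ge0 .
\end{equation}
So the inner integral on the right of \eqref{transport} converges for each $s$, and it is uniformly bounded. Hence \eqref{transport} holds for $(\w,u)$. Taking $\phi=\psi_t(t,\cdot)$ and integrating in $t$ gives \eqref{weakvort}. The divergence, curl and swirl of $u$ are given by Proposition~\ref{law}(iii).

\emph{The velocity equation.} Fix $t$. Apply Lemma~\ref{cartan} to the helical field $\int_0^t\w u\,ds$, and use \eqref{transport} for $(\w,u)$. This gives
\begin{equation}\label{curlfree}
\curl\Big(U[\w(t)]-u^0+\int_0^t\bw\times u\,ds\Big)=\frac\xi\kappa\Big(\w(t)-\w^0+\di\int_0^t\w u\,ds\Big)=0 .
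\end{equation}
The field in parentheses on the left is thus a gradient $\nabla Q$ on $\R^3$. Each of its three terms is orthogonal to $\xi$, so $Q$ is helical and hence periodic. Moreover,
\[
\bw\times u=\di(u\otimes u)-\tfrac12\nabla|u|^2 .
\]
This identity holds for $J_\delta u$, and it persists as $\delta\to0$ because $\bw\in L^p_{loc}$ and $u\in L^q_{loc}\subset L^2_{loc}$. Testing $\nabla Q$ against a divergence-free $\Phi\in C_c^\infty(\Omega;\R^3)$, we find
\begin{equation}\label{momentum}
\int_\Omega(u(t)-u^0)\cdot\Phi\,dx=\int_0^t\!\!\int_\Omega u\otimes u:\nabla\Phi\,dx\,ds .
\end{equation}
As before, this implies \eqref{weakvel}.
\end{proof}

\section{Second existence theorem: balanced vorticity}\label{balanced}

When $\int_\Omega\w^0=0$, the notion of solution in \cite[Definition~3.2]{BLN} asks for finite energy, for the Biot--Savart law without the constant, and for a symmetrized form of \eqref{weakvort} in the manner of Schochet \cite{Sch}. The solution just constructed has all three properties.

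\begin{theorem}\label{second}
In Theorem~\ref{main}, suppose also that $\int_\Omega\w^0=0$. Then the solution constructed there satisfies, for every $t\ge0$,
\[
\|u(t)\|_{L^2(\Omega)}\le\|u^0\|_{L^2(\Omega)}<\infty,\qquad u(t,x)=\int_\Omega\mK(x-y)\times\bw(t,y)\,dy .
\]
The nonlinear term in \eqref{weakvort} can be written as
\begin{equation}\label{sym}
\int_\Omega\w\,u\cdot\nabla\psi\,dx=\int_\Omega\!\int_\Omega\mathcal H_\psi(t,x,y)\,\w(t,x)\w(t,y)\,dy\,dx,
\end{equation}
where
\[
\mathcal H_\psi(t,x,y)=\frac1{2\kappa}\,\mK(x-y)\cdot\big(\xi(y)\times\nabla\psi(t,x)-\xi(x)\times\nabla\psi(t,y)\big).
\]
\end{theorem}

\begin{proof}
\emph{Energy.} The average of $\xi$ over one turn of a helix is $\kappa e_3$, so $\int_\Omega\bw_\e(t)=e_3\int_\Omega\w_\e(t)=0$. Since $\w_\e(t)$ has compact support, \eqref{far} and \eqref{BSper} give
\[
U[\w_\e(t)](x)=\int_\Omega\big(\mK(x-y)-\mK(x)\big)\times\bw_\e(t,y)\,dy=O(|\tilde x|^{-2})
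\]
as $|\tilde x|\to\infty$. With Proposition~\ref{law}(i), this shows that $U[\w_\e(t)]\in L^2(\Omega)$. In particular $u^0\in L^2(\Omega)$.

Put $v=J_\e U[\w_\e]$ and $f=\bw_\e\times u_\e$, so that $J_\e v=u_\e$. On bounded time intervals $f$ is bounded in $L^1(\Omega)$, so $J_\e f$ is bounded in $L^2(\Omega)$. The computation \eqref{curlfree} applies equally to $(\w_\e,u_\e)$. After mollification, it says that $v(t)-J_\e u^0+\int_0^tJ_\e f\,ds$ is curl free.

Let $\mathbb P$ be the orthogonal projection of $L^2(\Omega;\R^3)$ onto divergence-free fields. By Plancherel's theorem it annihilates curl-free fields, so $v(t)=J_\e u^0-\int_0^t\mathbb PJ_\e f\,ds$. Hence, for almost every $t$,
\[
\frac12\frac d{dt}\|v\|_{L^2}^2=-\int_\Omega J_\e f\cdot v\,dx=-\int_\Omega(\bw_\e\times u_\e)\cdot u_\e\,dx=0 .
\]
Thus $\|u_\e(t)\|_{L^2}\le\|v(t)\|_{L^2}=\|J_\e u^0\|_{L^2}\le\|u^0\|_{L^2}$. By \eqref{strong}, the same bound holds for $u(t)$.

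\emph{The Biot--Savart law.} Let $\zeta_L(x)=\chi(|\tilde x|/L)$, with $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. The norm $\|\nabla\zeta_L\|_{L^2(\Omega)}$ does not depend on $L$. Since $\w=\partial_1u_2-\partial_2u_1$,
\[
\Big|\int_\Omega\w(t)\,\zeta_L\,dx\Big|\le C\|u(t)\|_{L^2(\Omega\cap\{|\tilde x|\ge L\})}\to0\qquad(L\to\infty).
\]
So $\int_\Omega\w(t)=0$, and the constant in \eqref{BSper} vanishes.

\emph{Symmetrization.} The left side of \eqref{sym} now equals
\[
\frac1\kappa\int_\Omega\!\int_\Omega\mK(x-y)\cdot\big(\xi(y)\times\nabla\psi(t,x)\big)\,\w(t,x)\w(t,y)\,dy\,dx .
\]
By Proposition~\ref{law}(i) and H\"older's inequality this integral converges absolutely, with a bound independent of $t$. Exchange $x$ and $y$, use that $\mK$ is odd, and average the two expressions to obtain \eqref{sym}.
\end{proof}

This completes the proof of both theorems of \cite{BLN}. To close, we note that $p>4/3$ was needed only to handle the product $\w u$. The velocity formulation does not involve this product, and we recover the range of data treated in \cite{JLN}.

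\begin{cor}
Let $\w^0\in L^1\cap L^p(\Omega)$, $p>1$, be helical. Then \eqref{E}, with $u^0=U[\w^0]$, has a helical weak solution $u=U[\w]$ without swirl, and $\w$ satisfies \eqref{norms}.
\end{cor}

\begin{proof}
We may assume $p\le2$, and we use Proposition~\ref{law} with $q=2$. Let $(\w_n,u_n)$ be given by Theorem~\ref{main} for the data $\w^0\mathbf 1_{\{|\tilde x|\le n,\ |\w^0|\le n\}}$. Uniformly in $n$ and $t$, $\w_n(t)$ is bounded in $L^1\cap L^p$ and $u_n(t)$ is bounded in $L^2_{loc}$. Taking $\Phi=\curl(\phi e_3)$ in \eqref{momentum} shows that the functions $t\mapsto\int_\Omega\w_n(t)\phi$ are uniformly Lipschitz. As in the proof of Theorem~\ref{main}, along a subsequence and for every $t\ge0$, we have $\w_n(t)\rightharpoonup\w(t)$ in $L^p$ and $u_n(t)\to U[\w(t)]$ in $L^2_{loc}$. Both \eqref{norms} and \eqref{momentum} pass to the limit.
\end{proof}

\end{document}
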